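\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Multiple collisions in a high-energy electron beam: summation of the cascade in a two-dimensional electron gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boltzmann equation for an electron beam in a degenerate 2D gas is studied, with logarithmic accuracy, at flight distances $L$ that may greatly exceed the mean-free path $l$. All collinear collisions are summed in closed form for any ratio of injection energy to temperature, and the rare wide-angle collisions generate a convergent series. At $T=0$ the factor $ze^{-z}$, $z\approx L/2l$, which the modified one-collision approximation gives for the scattered signal, is replaced by $\frac23ze^{-z}+\frac13(1-e^{-z})$. The maximum is thus followed by a plateau, and no hydrodynamic regime sets in. For the collimated part of the beam the wide-angle collisions are summed as well. Its transmission falls as a power of $L/l$, with an exponent that is found exactly.
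\end{abstract}

\maketitle

\section{Introduction}

A beam passing between two quantum point contacts is a direct probe of electron-electron scattering in a two-dimensional electron gas (2DEG) \cite{msst,schapers,predel}. Modulating the injector bias singles out electrons of one energy $\varepsilon_0$, counted from the Fermi level $\varepsilon_F$, and a weak magnetic field singles out one scattering angle \cite{epl}. The simplest description, the $\tau$-approximation, counts an electron as lost at its first collision. It misses the charge carried on by the collision products, which in two dimensions mostly keep moving along the beam \cite{gkk95,gkk97}.

Following these products requires the full linearized Boltzmann equation, which we write in adjoint form. Let $S({\bf r},\theta,\varepsilon)$ be the mean charge, in units of $e$, that enters the detector when one extra electron is placed at ${\bf r}$ with direction $\theta$ and energy $\varepsilon$. Then
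\begin{equation}\label{kin}
{\bf v}\frac{\partial S}{\partial{\bf r}}+\omega_c\frac{\partial S}{\partial\theta}+\hat JS=0 ,
\end{equation}
where $\omega_c$ is the cyclotron frequency and $\hat J$ is the collision operator. On the boundary, for outgoing directions, $S$ equals the detector acceptance $D({\bf r},\theta)$, with $0\le D\le1$. We take $D$ to be independent of energy and the walls to be absorbing ($D=0$).

When the injector-detector distance $L$ is small compared with the mean-free path $l=v/\nu(\varepsilon_0)$, Eq.~(\ref{kin}) can be iterated in $\hat J$. To go further, Gurzhi \emph{et al.}\ developed the ``modified one-collision approximation'' (MOC) \cite{predel,epl,moc}. It keeps the first collision exactly and drops later ones, on the ground that each collision strongly lowers the scattering rate $\nu$. Its stated range is $L\lesssim10\,l$ and $T\ll\varepsilon_0$, and each further decade in $L$ calls for one more collision. For $L\gg l$, Predel \emph{et al.}\ \cite{predel} gave order-of-magnitude estimates, which predict long-distance propagation and power-law signals at large enough apertures.

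Other work has treated energy relaxation and spatial transport separately. For uniform distributions the energy dependence is exactly solvable, because $\hat J$ maps onto a Schr\"odinger operator with a ${\rm sech}^2$ potential \cite{bs,ka,kl}, and the isotropic cascade at $T=0$ is an old problem \cite{ritchie}. The 2D relaxation spectrum at thermal energies is now known in detail \cite{lgl,hg,bh}. Recent calculations of flow in finite samples \cite{fl,bsh} assign a single rate to each angular harmonic, which excludes an energy cascade. We know of no solution for a high-energy beam that undergoes many collisions in a finite sample.

Here we obtain such a solution by sorting collisions according to their effect on the direction of motion, instead of their order in time. (i) Collisions that preserve the direction are summed exactly, whatever their number. (ii) Wide-angle collisions form a logarithmically small fraction $p$ of the total and are treated by an expansion with explicit error bounds. The outcome is a formula for the scattered signal, Eqs.~(\ref{gamma}) and (\ref{signal}), which needs neither $L\lesssim10\,l$ nor $T\ll\varepsilon_0$. For the collimated signal at $T=0$ the expansion in $p$ can be avoided altogether, and we derive the power law (\ref{law}).

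\section{Summation of Collinear Collisions}

For $|\varepsilon|,T\ll\varepsilon_F$ one may put $v=v_F$, and the golden-rule integral splits into an energy factor and an angular factor. A collision $1+2\to1'+2'$ replaces $S(1)$ by $S(1')+S(2')-S(2)$, where the last term represents the hole. Its statistical weight is $n_2(1-n_{1'})(1-n_{2'})/(1-n_1)$, with $n$ the Fermi function. This weight is symmetric in the energies $\varepsilon_{1'}$, $\varepsilon_{2'}$ and $-\varepsilon_2$, whose sum is $\varepsilon$. Each of the three is therefore distributed with the same kernel,
\begin{gather}
K(\varepsilon,\varepsilon')=a(\varepsilon-\varepsilon')\,c(\varepsilon,\varepsilon'),\nonumber\\
c(\varepsilon,\varepsilon')=\coth\frac{\varepsilon-\varepsilon'}{2T}+\tanh\frac{\varepsilon'}{2T},\label{kernel}\\
\nu(\varepsilon)=\int K\,d\varepsilon'=a\varepsilon^2+\nu_T,\qquad \nu_T=a\pi^2T^2 .\nonumber
\end{gather}
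Since $K(-\varepsilon,-\varepsilon')=K(\varepsilon,\varepsilon')$ and $D$ does not depend on energy, $S$ is even in $\varepsilon$. The sign of $\varepsilon_2$ is then immaterial.

On the Fermi circle, momentum conservation leaves two possibilities \cite{laikhtman,gkk95,lgl}. In the first, the outgoing directions repeat the incoming ones. The hole then cancels one electron, and the charge continues along $\theta$. We call these collisions collinear. In the second, the collision is head-on: the hole appears at $\theta+\pi$, and the electrons leave at $\theta+\varphi$ and $\theta+\varphi+\pi$. If $w(\varphi)d\varphi$ is the fraction of collisions of this kind, then
\begin{equation}\label{J}
\hat J=-(\nu-\hat K)-\hat K\hat W,
\end{equation}
\begin{multline*}
\hat WS(\theta)=\int_0^\pi d\varphi\,w(\varphi)\big[S(\theta)+S(\theta+\pi)\\
-S(\theta+\varphi)-S(\theta+\varphi+\pi)\big].
\end{multline*}

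The total rate contains the logarithm $\mathcal L=\ln(\varepsilon_F/\varepsilon)$ \cite{gq}, but the rate of head-on collisions at a given angle does not. Thus $w\propto1/(\mathcal L\sin\varphi)$. The bracket in $\hat W$ vanishes at $\varphi=0$ and $\pi$, and we count rotations within the angular resolution $\delta$ of these values as collinear. The remaining wide-angle collisions make up the fraction
\[
p=\int_0^\pi w\,d\varphi\lesssim\frac{\ln(1/\delta)}{\mathcal L}.
\]

Equations (\ref{kernel}) and (\ref{J}) give the usual low-energy operator with logarithmic accuracy; the nonlogarithmic terms are worked out in Ref.~\cite{bh}. They neglect deflections of order $(\varepsilon/\varepsilon_F)^{1/2}$ and the change of $\mathcal L$ along the cascade. They therefore describe a real 2DEG when
\begin{equation}\label{cond}
\Big(\frac{\max(\varepsilon_0,T)}{\varepsilon_F}\Big)^{1/2}\ll\delta,\qquad \ln(1+L/l)\ll\mathcal L .
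\end{equation}
From now on $a$ and $w$ are independent of energy, and all results refer to Eqs.~(\ref{kin})--(\ref{J}).

The collinear operator $\nu-\hat K$ acts on the energy alone and commutes with the ballistic motion. Its propagator $\hat E_t=e^{-t(\nu-\hat K)}$ describes a random process in which the energy jumps with the rates $K$. In particular, $\hat E_t1=1$. Let $\hat U_t$ evaluate a function at the end of a ballistic flight of duration $t$, giving zero if the boundary is reached earlier. Integration of Eq.~(\ref{kin}) along the trajectory yields
\[
S=S_0-\int_0^\tau dt\,\hat U_t\hat E_t\hat K\hat WS .
\]
Here $S_0({\bf r},\theta)$ is the signal in the complete absence of collisions. The time $\tau$ is the longest ballistic flight in the sample, which we assume to be finite. Iteration gives $S=\sum_n(-1)^nS_n$, with
\begin{gather}
S_n=\int_0^\tau dt_1\cdots dt_n\,\gamma_n\,\hat U_{t_1}\hat W\cdots\hat U_{t_n}\hat WS_0,\label{series}\\
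\gamma_n=\big[\hat E_{t_1}\hat K\cdots\hat E_{t_n}\hat K\,1\big](\varepsilon_0).\nonumber
\end{gather}
All dependence on $\varepsilon_0$ and $T$ is now in the positive weights $\gamma_n$. The first of them, $\gamma(t)\equiv\gamma_1=\hat E_t\nu$, is the mean collision rate at time $t$ after injection.

To find $\hat E_t$ we introduce the principal-value operator
\[
\hat Ig(\varepsilon)=\frac12\,{\rm P}\!\int d\varepsilon'\,c(\varepsilon,\varepsilon')g(\varepsilon'),
\]
so that $\hat K=2a[\varepsilon,\hat I]$. If $g=\chi(\varepsilon)\cosh(\varepsilon/2T)$, then $\hat I$ convolves $\chi$ with $1/[2\sinh(\varepsilon/2T)]$. After a Fourier transformation with $e^{-i\varepsilon\eta}$, the operator $\varepsilon$ becomes $i\partial_\eta$ and $\hat I$ becomes $-i\pi T\tanh(\pi T\eta)$. The identity $\tanh^2=1-{\rm sech}^2$ then reads
\begin{equation}\label{ident}
\hat I^2=[\varepsilon,\hat I]-\pi^2T^2 .
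\end{equation}
It follows that
\begin{equation}\label{factor}
\nu-\hat K=a(\varepsilon+\hat I)(\varepsilon-\hat I),\quad
\nu=a(\varepsilon-\hat I)(\varepsilon+\hat I).
\end{equation}
This is the supersymmetric structure noted by Kryhin and Levitov \cite{kl}, written in the energy representation. As in quantum mechanics \cite{psg}, it determines the propagator. Equation (\ref{factor}) implies
\begin{equation}\label{inter}
\hat E_t(\varepsilon+\hat I)=(\varepsilon+\hat I)e^{-\nu t}.
\end{equation}
Hence $d\hat E_t/dt=-a(\varepsilon+\hat I)e^{-\nu t}(\varepsilon-\hat I)$, and
\begin{equation}\label{prop}
\hat E_t=1-a(\varepsilon+\hat I)\frac{1-e^{-\nu t}}{\nu}(\varepsilon-\hat I).
\end{equation}
Every term of the series (\ref{series}) is thereby reduced to quadratures.

Direct integration gives $\hat I1=\varepsilon$. Applying Eq.~(\ref{ident}) to $1$, $\varepsilon$ and $\varepsilon^2$ in turn, we find
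\begin{gather*}
\hat I\varepsilon=\tfrac12(\varepsilon^2-\pi^2T^2),\qquad
\hat I\varepsilon^2=\tfrac13(\varepsilon^3-2\pi^2T^2\varepsilon),\\
\hat I\varepsilon^3=\tfrac14(\varepsilon^4-4\pi^2T^2\varepsilon^2-\pi^4T^4),
\end{gather*}
and therefore
\begin{equation}\label{two}
\nu=\tfrac43\nu_T+\tfrac23a(\varepsilon+\hat I)\varepsilon,\qquad
\hat K\nu=\tfrac16\nu(\nu+8\nu_T).
\end{equation}
The first of these relations and Eq.~(\ref{inter}) give the mean rate for arbitrary $t$, $\varepsilon_0$ and $T$:
\begin{multline}\label{gamma}
\gamma(t)=\frac43\nu_T+\frac23a\varepsilon_0^2e^{-\nu_0t}\\
+\frac a3\,{\rm P}\!\int d\varepsilon\,\varepsilon\,c(\varepsilon_0,\varepsilon)e^{-\nu(\varepsilon)t},
\end{multline}
where $\nu_0=\nu(\varepsilon_0)$. At $T=0$ the function $c$ equals 2 for $0<\varepsilon<\varepsilon_0$ and vanishes otherwise, so that
\begin{equation}\label{F}
t\gamma(t)=F(z)=\frac23ze^{-z}+\frac{1-e^{-z}}3,\qquad z=\nu_0t .
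\end{equation}

Equation (\ref{F}) can be checked independently. At $T=0$ a collision multiplies the energy by a factor $y$ with density $2(1-y)$. For any number $\lambda$, therefore, $(\nu-\lambda\hat K)\nu^u=f_\lambda(u)\nu^{u+1}$, where
\begin{gather}
f_\lambda(u)=1-\frac{\lambda}{(2u+1)(u+1)}=\frac{(u+b_-)(u+b_+)}{(u+\frac12)(u+1)},\nonumber\\
b_\pm=\tfrac14\big(3\pm\sqrt{1+8\lambda}\big).\label{f}
\end{gather}
Expanding the exponential, as in the theory of self-similar fragmentation \cite{filippov,bg}, we obtain
\begin{equation}\label{taylor}
\gamma=\nu_0\sum_{n\ge0}\frac{(-z)^n}{n!}\prod_{j=1}^nf_1(j).
\end{equation}
The product telescopes to $\frac23+\frac1{3(n+1)}$, which reproduces Eq.~(\ref{F}).

It remains to bound the terms of Eq.~(\ref{series}). Let $N(t)$ be the number of jumps of the energy up to time $t$. The weight $\gamma_n$ is the density for finding jumps, not necessarily consecutive ones, at the times $t_1$, $t_1+t_2$, and so on. The operator $\hat U_t$ does not increase the maximum modulus of a function, and $\hat W$ increases it at most by the factor $4p$. Thus, for any $h>0$,
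\[
|S_n|\le(4p)^n\Big\langle\binom{N(n\tau)}{n}\Big\rangle\le\Big(\frac{4p}h\Big)^n\big\langle(1+h)^{N(n\tau)}\big\rangle .
\]
By the second relation in Eq.~(\ref{two}), for any $\mu>0$,
\[
(2\hat K-\nu)(\nu+\mu)\le(\mu+\tfrac83\nu_T)(\nu+\mu).
\]
The operator $e^{t(2\hat K-\nu)}$ preserves positivity and gives averages weighted with $2^{N(t)}$. Hence $\mu\langle2^{N(t)}\rangle\le(\nu_0+\mu)e^{(\mu+8\nu_T/3)t}$. The choice $\mu=1/t$ leads to
\[
\langle2^{N(t)}\rangle\le e^{M(t)},\qquad M(t)=1+\ln(1+\nu_0t)+\tfrac83\nu_Tt .
\]
For $h\le1$ we use Jensen's inequality with the power $\log_2(1+h)\le\min(1,3h/2)$ and arrive at
\begin{equation}\label{bound}
|S_n|\le(4p/h)^n\exp\big[\tfrac32hM(n\tau)\big].
\end{equation}

The series therefore converges for every injection energy if $4pe^{4h\nu_T\tau}<h$ for some $h\le1$. At $T=0$ it is enough that $p<1/4$. Taking $h=1/M(\tau)$ and using $M(n\tau)\le nM(\tau)$, we also find
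\begin{equation}\label{bound2}
|S_n|\le\big[18\,pM(\tau)\big]^n .
\end{equation}
The mean-free path of the injected electrons enters the expansion parameter only through a logarithm.

\section{Beam Signals}

We consider the arrangement of Refs.~\cite{epl,moc}. The injector and the detector face each other across the strip $0<x<L$, and both have a small opening angle $\Phi\sim\delta$. Two signals are of interest: the scattered signal in a magnetic field, and the collimated signal at zero field.

Let the cyclotron radius be $r_c>L$. The orbit leaving the injector and the orbit entering the detector cross once in the strip, at a point $O$ with $x=L/2$. The crossing angle $\psi$ and the flight time to $O$ are
\[
\psi=2\arcsin\frac L{2r_c},\qquad t_O=\frac{L\psi}{4v\sin(\psi/2)} .
\]
We assume that $\psi\gg\Phi$ and that the contacts are much narrower than $L\psi$. On the injected orbit ${\bf R}(t),\Theta(t)$, the function $S_0$ then vanishes both for the direction of motion and for the opposite one. Extending $w$ with period $\pi$, we have
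\[
-S_1=\int dt\,\gamma(t)\int_0^{2\pi}d\varphi\,w(\varphi)\,S_0\big({\bf R}(t),\Theta(t)+\varphi\big).
\]

Only the neighborhood of $O$ contributes to this integral. There the displacement across the detected orbit is $dy_\perp=v\sin\psi\,dt$. By Liouville's theorem, $\int S_0\,dy_\perp d\theta$ equals the phase-space area of the detector, $\mathcal A=\int D\cos\theta\,dy\,d\theta$. Consequently,
\begin{equation}\label{signal}
S\simeq\frac{\mathcal A\,w(\psi)}{v\sin\psi}\,\gamma(t_O),
\end{equation}
with $\gamma$ given by Eq.~(\ref{gamma}). This expression contains any number of collinear collisions before and after the deflection. By Eq.~(\ref{bound2}), further wide-angle collisions change $S$ by $O(p^2M^2)$. The bound is an absolute one and makes no use of the smallness of $\mathcal A$.

We turn to the collimated signal, at $T=0$ and $\omega_c=0$. It is the part of $S$ that never leaves the line of injection, and it is obtained by omitting the two terms of $\hat W$ that contain $\theta+\varphi$. These terms produce a background spread over angles. What remains is the one-dimensional electron-hole motion of Ref.~\cite{gkk95}, now combined with the energy cascade. We treat it to all orders in $p$, for $0<p\le1/2$.

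Changing the sign of $S$ for the backward direction makes all rates positive, and the problem becomes a random walk. A walker starts at $x=0$ in the direction $\sigma=+1$ with mean-free path $\ell=l$. At each collision $\ell$ becomes $\ell/y^2$, and $\sigma$ is independently reversed with probability $p$. The collimated signal is $\mathcal TS_0$, where the transmission $\mathcal T$ is the probability of reaching $x=L$ before returning to $x=0$.

First we remove the wall at $x=L$ and study the mean-free path $\ell_{\rm ret}$ at the moment of return. For $s<0$ and a start at $(x,\sigma,\ell)$, scaling gives $\langle\ell_{\rm ret}^s\rangle=\ell^sH_\sigma(\xi)$ with $\xi=x/\ell$. Walkers that never return contribute zero. Since $\ell$ cannot decrease, $0\le H_\sigma\le1$. The kinetic equation takes the form
\begin{multline}\label{H}
\sigma H_\sigma'(\xi)=H_\sigma(\xi)-\int_0^1dy\,2(1-y)y^{-2s}\\
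\times\big[(1-p)H_\sigma(y^2\xi)+pH_{-\sigma}(y^2\xi)\big].
\end{multline}
The boundary values are $H_-(0)=1$ and $H_+(0)=m(s)$. The unknown is $m(s)=\langle R^s\rangle$, where $R=\ell_{\rm ret}/l$ for the injected walker.

The right-hand side of Eq.~(\ref{H}) involves only arguments in $[0,\xi]$, so the boundary values fix the solution uniquely. Substituting $H_\sigma=\sum_nc_n^\sigma\xi^n/n!$, we obtain
\begin{align*}
c_{n+1}^+-c_{n+1}^-&=A_n(c_n^++c_n^-),&A_n&=f_1(n-s),\\
c_{n+1}^++c_{n+1}^-&=B_n(c_n^+-c_n^-),&B_n&=f_{1-2p}(n-s).
\end{align*}
Hence
\[
2c_n^+=(m+1)A_0B_1A_2\cdots+(m-1)B_0A_1B_2\cdots,
\]
with $n$ factors in each product. The products converge as $n\to\infty$, because their factors are $1+O(n^{-2})$. It follows that $e^{-\xi}H_+(\xi)$ tends to $\lim c_n^+$ as $\xi\to\infty$. Since $H_+$ is bounded, this limit must vanish, which gives
\begin{equation}\label{albedo}
m(s)=\frac{1+\rho(s)}{1-\rho(s)},\qquad
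\rho(s)=-\prod_{j\ge0}\Big(\frac{A_j}{B_j}\Big)^{(-1)^j}.
\end{equation}

By Eq.~(\ref{f}),
\[
\frac{A_j}{B_j}=\frac{u(u+\frac32)}{(u+b_-)(u+b_+)},\qquad u=j-s,
\]
where now $b_\pm=\frac14(3\pm\sqrt{9-16p})$. Euler's product for the gamma function gives
\[
\prod_{k<n}\frac{x+2k}{x+2k+1}\simeq\frac{G(x)}{\sqrt n},\qquad
G(x)=\frac{\Gamma\big(\frac{x+1}2\big)}{\Gamma\big(\frac x2\big)},
\]
and therefore
\begin{equation}\label{rho}
\rho(s)=-\frac{G(-s)\,G(\frac32-s)}{G(b_--s)\,G(b_+-s)} .
\end{equation}
Equations (\ref{albedo}) and (\ref{rho}) give the Mellin transform of the energy spectrum of the holes that return to the injector. Since $\rho(0)=0$, we have $m(0)=1$, and the return is certain.

The function $\rho$ is analytic for $s<b_-$, is negative for $s<0$, and tends to $+\infty$ as $s\to b_-$. The equation $\rho=1$ thus has a smallest root $\kappa$, with $0<\kappa<b_-\le\frac12$:
\begin{equation}\label{kappa}
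G(b_--\kappa)G(b_+-\kappa)+G(-\kappa)G(\tfrac32-\kappa)=0 .
\end{equation}
This pole is the first singularity of $m(s)$ on the real axis. The Laplace transform of a positive measure is singular at the real point of its axis of convergence \cite{widder}. Hence $\langle R^s\rangle$ is finite for $s<\kappa$ and infinite for $s>\kappa$.

To pass from moments to the transmission, let $Q(r)$ be the probability that $R>r$, for $r\ge1$. This event means that some collision before the return raises $\ell$ above $rl$. After the first such collision the walker moves forward with probability at least $p$. It must then recross the same point before it can return, and meanwhile $\ell$ grows by a further factor exceeding $r'$ with probability $Q(r')$. Thus
\[
Q(rr')\ge p\,Q(r)Q(r').
\]
The function $-\ln[pQ(r)]$ is subadditive in $\ln r$. By Fekete's lemma, its ratio to $\ln r$ converges to its infimum as $r\to\infty$. The limit must be $\kappa$, since it determines which moments of $R$ exist. We conclude that $Q(r)=r^{-\kappa+o(1)}$ and $Q(r)\le r^{-\kappa}/p$.

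Finally we compare $\mathcal T$ with $Q(L/l)$ for $L\ge l$. Once $\ell$ exceeds $L$, the next flight is directed forward and is longer than $L$ with probability at least $p/e$. Conversely, a walker that has reached $x=L$ needs at least the time $L/v$ to return. Equation (\ref{F}) gives $F<1/2$ for all $z$. After this time, therefore, $\langle1/\ell\rangle<1/(2L)$ whatever the earlier history, and $\ell>L$ with probability at least $1/2$. The two statements combine into
\[
(p/e)\,Q(L/l)\le\mathcal T\le2Q(L/l),
\]
which proves that
\begin{equation}\label{law}
\mathcal T=(l/L)^{\kappa+o(1)},\qquad L/l\to\infty .
\end{equation}

\section{Discussion}

The MOC result \cite{moc} for $\psi\gg\Phi$ is Eq.~(\ref{signal}) with $\gamma$ replaced by $\nu_0e^{-\nu_0t}$. At $T=0$ it has $ze^{-z}$ in place of $F(z)$, where $z=\nu_0t_O\approx L/2l$. Since $F'=e^{-z}(1-2z/3)$, the maximum in the energy dependence survives the summation. It moves from $z=1$ to $z=3/2$, and its height rises from $0.37$ to $\frac13+\frac23e^{-3/2}\approx0.48$.

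Beyond the maximum the two results differ qualitatively. The signal does not decay exponentially, but levels off at 69\% of its peak value. On this plateau,
\begin{equation}\label{plateau}
S\simeq\frac{4\mathcal A\,w(\psi)\sin(\psi/2)}{3L\psi\sin\psi},
\end{equation}
and the injection energy enters only through the logarithm in $w$. At $z=5$, which corresponds to $L\approx10\,l$, we have $F=0.35$ and $ze^{-z}=0.034$. The truncation thus underestimates the wide-angle signal tenfold at the edge of its stated range.

The reason is not that the rate falls too slowly. By Eq.~(\ref{two}), one collision reduces it on average by a factor of 6. The later collisions, however, are not suppressed by $e^{-z}$. The second one alone contributes
\[
F_2(z)=2z\int_0^1\frac{y^2\big(e^{-zy^2}-e^{-z}\big)}{1+y}\,dy\simeq\frac{\sqrt\pi}{2\sqrt z}
\]
for $z\gg1$. Nor can the plateau be recovered at any fixed order. The $k$th collision happens exactly once, so its contribution obeys $\int F_k\,dz/z=1$, whereas $\int F\,dz/z$ diverges.

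Equation (\ref{F}) also bears on the interpretation of the maximum as a crossover to hydrodynamic flow \cite{moc}. At $T=0$, for every injection energy, the mean number of collisions of the charge between the times $t$ and $2t$ is below $\frac12\ln2$. Raising $\varepsilon_0$ only adds collisions close to the injector. Further out the cascade adjusts itself so that $v/\gamma$ is three times the distance traveled, and collisions never become frequent.

Frequent collisions require a finite temperature. For $\varepsilon_0\to\infty$, Eq.~(\ref{gamma}) tends to
\[
\gamma=\frac43\nu_T+\frac{2a}3\int_0^\infty d\varepsilon\,\varepsilon\tanh\frac{\varepsilon}{2T}\,e^{-\nu(\varepsilon)t}.
\]
This equals $1/(3t)+\frac89\nu_T$ for $\nu_Tt\ll1$ and the equilibrium value $\frac43\nu_T$ for $\nu_Tt\gg1$. The plateau therefore rises as $T^2$ and passes smoothly into the thermal regime. Our expansion ends when $p\nu_T\tau$ ceases to be small, that is, when wide-angle collisions become frequent at thermal energies.

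The collimated signal decays very slowly. For small $p$ we have $b_-\simeq2p/3$ and $\rho\simeq s/(b_--s)$, so that
\[
\kappa=p/3+O(p^2).
\]
This agrees with the first-order result $\mathcal T\simeq1-p\int_0^{L/v}\gamma\,dt$, whose logarithmic term is $-\frac p3\ln(L/l)$. Even at $p=1/2$, Eq.~(\ref{kappa}) gives only $\kappa\approx0.17$. The power laws estimated in Ref.~\cite{predel} come from beam spreading and from diffusion at thermal energies. The factor (\ref{law}) has a different origin: it is already present at $T=0$, and its exponent depends continuously on $p$. We have determined this exponent but not the prefactor.

We make no comparison with the data of Ref.~\cite{moc}. There the maximum lies at $\varepsilon_0\approx0.2\,\varepsilon_F$ with $\Phi\approx12^\circ$, and the signal was read inside the small-angle peak. The first condition (\ref{cond}) is then violated, and our results do not decide how accurate the MOC is in that regime. A test of the plateau needs a longer sample, so that $z>3/2$ is reached at lower bias, and an angle $\psi$ well outside the small-angle peak. Impurity scattering and heating by the beam, both omitted here, must also be weak.

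\section{Conclusion}

We have summed all collinear collisions of an electron beam in a 2DEG, for any ratio of injection energy to temperature. The rest of the collision operator gives a convergent expansion whose parameter grows only logarithmically with $L/l$. Its first term yields the scattered signal in closed form, with a maximum followed by a plateau. For the collimated signal at $T=0$, all orders in the head-on collisions have been included, and the attenuation is a power law with the exponent fixed by Eq.~(\ref{kappa}).

The zero-temperature part of the method relies only on scale invariance and is not tied to electron-electron scattering. Suppose that $\nu\propto\varepsilon^\alpha$ and that each collision multiplies the energy by a random factor $y$. Then Eq.~(\ref{taylor}) holds with $f_1(j)=1-\langle y^{\alpha j}\rangle$. The known asymptotics of such series \cite{filippov,bg} give $t\gamma\to1/[\alpha\langle\ln(1/y)\rangle]$, of which our value $1/3$ is a special case. For phonon emission below the Debye energy, with $\alpha=3$ and density $3(1-y)^2$, the limit is $2/11$. A collision rate that forgets the injection energy should therefore also be looked for in point-contact spectroscopy, once the inelastic length becomes shorter than the contact.

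\end{document}
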